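\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\ytableausetup{smalltableaux}

\def\Fq{\mathbb{F}_q}
\def\sstab{\mathrm{SSTab}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Subspace profiles and eigenspaces]{Subspace profiles, eigenspaces\\ and semistandard tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short counting proof of the formula of Ram and Schlosser for the number of subspaces with a given profile under a diagonalizable operator over $\Fq$. A subspace is built up one eigenspace at a time. Each step adds a horizontal strip to the profile and amounts to choosing a flag in the new eigenspace, followed by one linear functional for each new cell below the first row. The numbers of these choices are exactly the factors in the formula. Only elementary linear algebra is used.
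\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $q$ be a prime power and let $\Delta$ be a linear operator on a vector space $V$ of finite dimension $n$ over $\Fq$. For a subspace $W\subseteq V$, put $W^{(0)}=0$ and
\begin{align*}
  W^{(i)}=W+\Delta W+\cdots+\Delta^{i-1}W\quad (i\geq 1).
\end{align*}
\begin{definition}
The \emph{profile} of $W$ is the sequence $\mu=(\mu_1,\mu_2,\ldots)$ with $\mu_i=\dim W^{(i)}/W^{(i-1)}$. We write $\sigma(\mu,\Delta)$ for the number of subspaces of $V$ whose profile is $\mu$.
\end{definition}
Since $\Delta$ induces a surjection from $W^{(i)}/W^{(i-1)}$ to $W^{(i+1)}/W^{(i)}$, every profile is an integer partition. The following question goes back to Bender, Coley, Robbins and Rumsey \cite{BCRR}.
\begin{problem}\label{prob:main}
Determine $\sigma(\mu,\Delta)$.
\end{problem}
They answered it for regular nilpotent operators and for operators with irreducible characteristic polynomial; see \cite{CT,RamSimple} for later approaches to the second case. Prasad and Ram \cite{PR} treated diagonal matrices with distinct diagonal entries, and Ram and Schlosser \cite{RS} treated all diagonalizable operators. Ram \cite{Ram} then solved Problem~\ref{prob:main} in general. His proof takes the theorem of Ram and Schlosser as an input, so it does not give an independent proof of the diagonalizable case.

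Our purpose is to give a simpler proof of that theorem, and we first recall the polynomials which occur in it. Write $[r]_t=1+t+\cdots+t^{r-1}$ and $[r]_t!=[1]_t\cdots[r]_t$. For nonnegative integers $\beta_1,\beta_2,\ldots$ with sum $|\beta|\leq m$, the multinomial coefficient
\begin{align*}
  \qbin{m}{m-|\beta|,\beta_1,\beta_2,\ldots}{t}=\frac{[m]_t!}{[m-|\beta|]_t!\,\prod_{i\geq 1}[\beta_i]_t!}
\end{align*}
is a polynomial in $t$ with nonnegative integer coefficients. At $t=q$ it counts the flags $0=K_0\subseteq K_1\subseteq\cdots$ in $\Fq^m$ with $\dim K_i/K_{i-1}=\beta_i$. We say that a diagonalizable operator has \emph{type} $\alpha=(\alpha_1,\ldots,\alpha_k)$ if its eigenspaces, taken in some order, have dimensions $\alpha_1,\ldots,\alpha_k$.

\begin{definition}[{\cite[Secs.\ 3 and 4]{RS}}]\label{def:b}
Let $\sstab(\mu,\alpha)$ be the set of semistandard tableaux (rows weakly increasing, columns strictly increasing) of shape $\mu$ with entries in $\{1,\ldots,k\}$, in which each $s$ occurs at most $\alpha_s$ times. For such a tableau $T=(T_{ij})$, let $\beta^s_i$ be the number of entries $s$ in row $i$, and for each cell $(i,j)$ with $i\geq 2$ let
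\begin{align*}
 r_{ij}(T)=\#\{j'\geq j: T_{i-1,j'}<T_{ij}\}.
\end{align*}
Set
\begin{align*}
  r_t(T)=\prod_{i\geq 2}\prod_{j=1}^{\mu_i}[r_{ij}(T)]_t,\qquad
  s^\alpha_t(T)=\prod_{s=1}^k\qbin{\alpha_s}{\alpha_s-|\beta^s|,\beta^s_1,\beta^s_2,\ldots}{t},
\end{align*}
and
\begin{align*}
  b_{\mu\alpha}(t)=\sum_{T\in\sstab(\mu,\alpha)}r_t(T)\,s^\alpha_t(T).
\end{align*}
\end{definition}
Evidently $b_{\mu\alpha}(t)$ has nonnegative integer coefficients and depends only on $\mu$ and $\alpha$. The main theorem of \cite{RS}, in its explicit form, reads as follows.

\begin{theorem}[{Ram and Schlosser \cite[Thm.\ 1.5 and Sec.\ 4]{RS}}]\label{thm:main}
Let $q$ be any prime power and let $\Delta$ be a diagonalizable operator of type $\alpha$ over $\Fq$. For every partition $\mu$,
\begin{align*}
  \sigma(\mu,\Delta)=(q-1)^{\sum_{i\geq 2}\mu_i}\,q^{\sum_{i\geq 2}\binom{\mu_i}{2}}\,b_{\mu\alpha}(q).
\end{align*}
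\end{theorem}

The proof in \cite{RS}, which extends the method of \cite{PR}, is the only earlier one known to us. It sorts subspaces by their pivots and uses block row operations, together with an analysis of the map $X\mapsto X\Delta_2-\Delta_1X$ on matrices with a prescribed pattern of zeros, to obtain a recursion which deletes the first part of $\mu$. This recursion is solved by a sum over tableaux with distinct entries. A Mahonian statistic on multiset permutations then collapses that sum to one over semistandard tableaux.

We delete an eigenspace instead. The subspaces lying over a given subspace of the remaining eigenspaces are graphs of linear maps, and their profiles can be read off from the images of a single flag. Counting these maps gives the factors of $r_q(T)s_q^\alpha(T)$ directly. Pivots, block matrices, auxiliary tableaux and permutation statistics are not needed, no sum has to be evaluated, and profiles with $|\mu|<n$ require no separate treatment.

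Several ingredients have precedents. Describing a subspace of a direct sum as a graph is Goursat's lemma. Recording a chain of invariants as a tableau is familiar from Spaltenstein's work \cite{Sp} on Jordan types along a flag, and Karp and Thomas \cite{KT} use this device in a recursive count of flags which produces $q$-Whittaker functions. Choosing independent vectors successively, as we do in Lemma~\ref{lem:maps}, is also how the $q$-integers arise in \cite[Lem.\ 4.8]{RS}. For $|\mu|=n$, a recursion for $b_{\mu\alpha}$ over horizontal strips is deduced from the tableau formula in \cite[Cor.\ 5.2]{RS}; our Proposition~\ref{prop:step} explains it at the level of subspaces. Finally, the conjugate of a profile is a list of controllability indices. The behavior of such indices under quotients is studied in control theory \cite{BZ}, and related multiplicities for Hecke modifications of vector bundles on the projective line are computed in \cite{AM}. None of these results is used below.

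Section~\ref{sec:projection} counts the subspaces with a given projection along one eigenspace. In Section~\ref{sec:tableau} we iterate this count and obtain Theorem~\ref{thm:main}. Section~\ref{sec:whittaker}, which is not needed for that proof, recovers the relation between $b_{\mu\alpha}$ and the $q$-Whittaker functions.

\section{Subspaces with a given projection}\label{sec:projection}
In this section we determine how a profile can grow when one eigenspace is added. For partitions $\rho$ and $\mu$, we write $\rho\subseteq\mu$ if $\rho_i\leq\mu_i$ for all $i$. The skew shape $\mu/\rho$ then consists of the cells $(i,j)$ with $\rho_i<j\leq\mu_i$, and it is a \emph{horizontal strip} if $\mu_i\leq\rho_{i-1}$ for all $i\geq 2$. Put
\begin{align*}
  N_{\mu/\rho}=\prod_{i\geq 2}\;\prod_{j=\rho_i+1}^{\mu_i}\bigl(q^{\rho_{i-1}}-q^{j-1}\bigr).
\end{align*}
If $\mu/\rho$ is not a horizontal strip, then some factor has $j=\rho_{i-1}+1$, so $N_{\mu/\rho}=0$.

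\begin{lemma}\label{lem:maps}
Let $\rho\subseteq\mu$ be partitions. Suppose $0=F_1\subseteq F_2\subseteq\cdots$ and $0=G_1\subseteq G_2\subseteq\cdots$ are flags in $\Fq$-vector spaces $U$ and $G$, with
\begin{align*}
  \dim U/F_i=\rho_i\quad(i\geq 1),\qquad \dim G_i/G_{i-1}=\mu_i-\rho_i\quad(i\geq 2).
\end{align*}
Then exactly $N_{\mu/\rho}$ linear maps $f:U\to G$ satisfy $f(F_i)=G_i$ for all $i$.
\end{lemma}
\begin{proof}
Since $F_i=U$ for large $i$, we may assume that $G=\bigcup_i G_i$. Choose a basis $(e_{ij})$ of $G$, indexed by the cells of $\mu/\rho$ with $i\geq 2$, such that each $G_h$ is spanned by the $e_{ij}$ with $i\leq h$. Write $f(u)=\sum f_{ij}(u)e_{ij}$ with $f_{ij}\in U^*$.

The inclusions $f(F_i)\subseteq G_i$ all hold if and only if each $f_{ij}$ lies in the annihilator $F_{i-1}^\perp$. In that case, by induction on $i$, they are all equalities if and only if $f$ maps $F_i$ onto $G_i/G_{i-1}$ for every $i\geq 2$. This says that the functionals $f_{ij}$ in row $i$ have linearly independent restrictions to $F_i$, that is, they are independent modulo $F_i^\perp$.

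Now choose the functionals in each row from left to right. The functional $f_{ij}$ must lie in $F_{i-1}^\perp$, which has dimension $\rho_{i-1}$. It must avoid the subspace spanned by $F_i^\perp$ and the earlier functionals in its row, which has dimension $\rho_i+(j-1-\rho_i)=j-1$. This leaves $q^{\rho_{i-1}}-q^{j-1}$ choices.
\end{proof}

\begin{proposition}\label{prop:step}
Let $V=V'\oplus E$ be a decomposition into $\Delta$-invariant subspaces, where $\Delta$ acts on $E$ by a scalar $c$ which is not an eigenvalue of $\Delta$ on $V'$. Let $\pi:V\to V'$ be the projection along $E$ and let $m=\dim E$. Fix a subspace $U\subseteq V'$ of profile $\rho$ and a partition $\mu$, and put $\beta_i=\mu_i-\rho_i$. The number of subspaces $W\subseteq V$ of profile $\mu$ with $\pi W=U$ is
\begin{align*}
  \qbin{m}{m-|\beta|,\beta_1,\beta_2,\ldots}{q}\,N_{\mu/\rho}
\end{align*}
if $\mu/\rho$ is a horizontal strip with at most $m$ cells, and is zero otherwise.
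\end{proposition}
\begin{proof}
The space $W^{(i)}$ is spanned by the vectors $p(\Delta)w$ with $w\in W$ and $\deg p<i$, so it does not change when $\Delta$ is replaced by $\Delta-cI$. We may therefore take $c=0$. Then $\Delta=\Delta\pi=\pi\Delta$, and $\Delta$ is injective on $V'$. Consider the flag in $U$ given by
\begin{align*}
  F_i=U\cap\Delta U^{(i-1)}\quad(i\geq 1).
\end{align*}
We have $F_1=0$. Since $U+\Delta U^{(i-1)}=U^{(i)}$ and $\Delta$ is injective on $U^{(i-1)}$,
\begin{align*}
  \dim U/F_i=\dim U^{(i)}/\Delta U^{(i-1)}=\rho_i.
\end{align*}

If $\pi W=U$, then $\pi W^{(i)}=U^{(i)}$, and hence
\begin{align*}
  \dim W^{(i)}=\dim U^{(i)}+\dim (W^{(i)}\cap E).
\end{align*}
Thus $W$ has profile $\mu$ if and only if the subspaces $K_i=W^{(i)}\cap E$ satisfy $\dim K_i/K_{i-1}=\beta_i$ for all $i\geq 1$. This forces $\rho\subseteq\mu$ and $|\beta|\leq m$. Under these conditions, the multinomial coefficient in the statement counts the flags $0=K_0\subseteq K_1\subseteq\cdots$ in $E$ with these dimensions. Fix one such flag. It remains to show that it arises from exactly $N_{\mu/\rho}$ subspaces $W$ with $\pi W=U$.

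The subspaces $W$ with $\pi W=U$ and $W\cap E=K_1$ are in bijection with the linear maps $f:U\to E/K_1$, by
\begin{align*}
  W=\{u+e: u\in U,\ e\in E,\ f(u)=e+K_1\}.
\end{align*}
For such a subspace, $\Delta=\Delta\pi$ gives
\begin{align*}
  W^{(i)}=W+\Delta W^{(i-1)}=W+\Delta U^{(i-1)}.
\end{align*}
So a vector $e\in E$ lies in $W^{(i)}$ if and only if $u+e\in W$ for some $u\in\Delta U^{(i-1)}$. Any such $u$ equals $\pi(u+e)\in U$, and therefore lies in $F_i$. It follows that
\begin{align*}
  (W^{(i)}\cap E)/K_1=f(F_i).
\end{align*}
Hence $W$ gives the chosen flag if and only if $f(F_i)=K_i/K_1$ for all $i\geq 1$. By Lemma~\ref{lem:maps}, there are $N_{\mu/\rho}$ such maps $f$.
\end{proof}

\section{Semistandard tableau associated to a subspace}\label{sec:tableau}
We now apply Proposition~\ref{prop:step} to each eigenspace in turn. Let $\Delta$ be diagonalizable with eigenspaces $E_1,\ldots,E_k$ of dimensions $\alpha_1,\ldots,\alpha_k$. For $0\leq s\leq k$, put $V_s=E_1\oplus\cdots\oplus E_s$ and let $\pi_s:V\to V_s$ be the projection along the other eigenspaces.

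Given a subspace $W$ of profile $\mu$, let $\mu^s$ be the profile of $\pi_sW$. By Proposition~\ref{prop:step}, applied to $V_s=V_{s-1}\oplus E_s$, these partitions form a chain
\begin{align*}
  \emptyset=\mu^0\subseteq\mu^1\subseteq\cdots\subseteq\mu^k=\mu
\end{align*}
in which $\mu^s/\mu^{s-1}$ is a horizontal strip with at most $\alpha_s$ cells. Writing $s$ in the cells of $\mu^s/\mu^{s-1}$ is the usual bijection between such chains and $\sstab(\mu,\alpha)$.

\begin{definition}
The \emph{tableau of $W$} is the element of $\sstab(\mu,\alpha)$ which corresponds to the chain of profiles of $\pi_0W,\ldots,\pi_kW$.
\end{definition}

\begin{theorem}\label{thm:tableau}
For each $T\in\sstab(\mu,\alpha)$, the number of subspaces with tableau $T$ is
\begin{align*}
  (q-1)^{\sum_{i\geq 2}\mu_i}\,q^{\sum_{i\geq 2}\binom{\mu_i}{2}}\,r_q(T)\,s_q^\alpha(T).
\end{align*}
\end{theorem}
\begin{proof}
Let $(\mu^s)$ be the chain corresponding to $T$. Choose $\pi_1W,\pi_2W,\ldots,\pi_kW=W$ successively, each with the prescribed profile and each projecting onto the previous one. By Proposition~\ref{prop:step}, this can be done in
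\begin{align*}
  s_q^\alpha(T)\prod_{s=1}^k N_{\mu^s/\mu^{s-1}}
\end{align*}
ways. The last product has one factor for each cell $(i,j)$ of $\mu$ with $i\geq 2$. If $T_{ij}=s$, then the entries less than $s$ in row $i-1$ fill the first $\mu^{s-1}_{i-1}$ cells of that row, so
\begin{align}\label{eq:rij}
  r_{ij}(T)=\mu^{s-1}_{i-1}-j+1.
\end{align}
The factor belonging to this cell is therefore
\begin{align*}
  q^{\mu^{s-1}_{i-1}}-q^{j-1}=(q-1)\,q^{j-1}\,[r_{ij}(T)]_q.
\end{align*}
Multiplying over $i\geq 2$ and $1\leq j\leq\mu_i$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sum the formula of Theorem~\ref{thm:tableau} over all $T\in\sstab(\mu,\alpha)$.
\end{proof}

\begin{example}
Take $\alpha=(2,2)$ and $\mu=(2,1)$. The set $\sstab(\mu,\alpha)$ consists of
\begin{align*}
  T_1=\ytableaushort{11,2}\qquad\text{and}\qquad T_2=\ytableaushort{12,2}.
\end{align*}
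The subspaces with tableau $T_1$ are the graphs of the rank one maps $E_1\to E_2$. A subspace with tableau $T_2$ is given by a line $U\subseteq E_1$, a line $K_1\subseteq E_2$ and a nonzero map $U\to E_2/K_1$. Each family has $(q-1)(q+1)^2$ members, in agreement with $b_{\mu\alpha}(t)=2(1+t)^2$.
\end{example}

\begin{remark}
Fix bases of $E_1,\ldots,E_k$, in this order. Then $\dim\pi_sW^{(i)}$ is the number of pivots of $W^{(i)}$ among the first $\alpha_1+\cdots+\alpha_s$ coordinates. So row $i$ of the tableau of $W$ lists the eigenspaces containing the pivots gained in passing from $W^{(i-1)}$ to $W^{(i)}$, and the same tableau underlies the argument of \cite{RS}. The simplification comes from building it strip by strip rather than row by row.
\end{remark}

\section{$q$-Whittaker functions}\label{sec:whittaker}
For completeness we include the second theorem announced in \cite{RS}, which concerns the case $|\mu|=|\alpha|$. The deduction is essentially the one in \cite[Sec.\ 5]{RS}. In this section $q$ is an indeterminate.

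The $q$-Whittaker function $W_\mu({\bf x};q)$ is the Macdonald function $P_\mu({\bf x};q,0)$. By Macdonald's tableau formula \cite[VI.(6.24) and VI.(7.13$'$)]{Mac}, the coefficient of $x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ in $W_\mu$ is
\begin{align}\label{eq:mac}
  a_{\mu\alpha}(q)=\sum\prod_{s=1}^k\psi_{\mu^s/\mu^{s-1}},\qquad
  \psi_{\lambda/\rho}=\prod_{i\geq 1}\frac{[\lambda_i-\lambda_{i+1}]_q!}{[\lambda_i-\rho_i]_q!\,[\rho_i-\lambda_{i+1}]_q!}.
\end{align}
Here the sum runs over the chains $\emptyset=\mu^0\subseteq\cdots\subseteq\mu^k=\mu$ in which $\mu^s/\mu^{s-1}$ is a horizontal strip with exactly $\alpha_s$ cells. Put $d_\lambda=\prod_{i\geq 1}[\lambda_i-\lambda_{i+1}]_q!$.

\begin{corollary}[{\cite[Thm.\ 1.6]{RS}}]
If $|\mu|=|\alpha|$, then
\begin{align*}
  b_{\mu\alpha}(q)=\frac{\prod_{s=1}^k[\alpha_s]_q!}{d_\mu}\,a_{\mu\alpha}(q).
\end{align*}
\end{corollary}
\begin{proof}
Since $|\mu|=|\alpha|$, the tableaux $T\in\sstab(\mu,\alpha)$ correspond to the chains in \eqref{eq:mac}. Write $\lambda=\mu^s$ and $\rho=\mu^{s-1}$. By \eqref{eq:rij}, the entries equal to $s$ contribute the factor
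\begin{align*}
  \frac{[\alpha_s]_q!}{\prod_{i\geq 1}[\lambda_i-\rho_i]_q!}\prod_{i\geq 1}\frac{[\rho_i-\rho_{i+1}]_q!}{[\rho_i-\lambda_{i+1}]_q!}
  =[\alpha_s]_q!\,\frac{d_\rho}{d_\lambda}\,\psi_{\lambda/\rho}
\end{align*}
to $r_q(T)s_q^\alpha(T)$. The product of the ratios $d_\rho/d_\lambda$ over all $s$ telescopes to $1/d_\mu$, and summing over $T$ completes the proof.
\end{proof}

\end{document}
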